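\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ri}{{\rm i}}
\newcommand{\W}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gi}{\Gamma_{\rm int}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\ins}[1]{\left[#1\right]_{\Gamma}}

\title{All-Order Renormalization of the Non-Commutative $U_\star(1)$ Model with Gauge Invariant Oscillator Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-loop calculations suggest that the natural gauge analogue of the Grosse-Wulkenhaar model is the so-called induced gauge theory. We prove that in four dimensions this theory is renormalizable to all orders off shell. Its one-particle irreducible functional, expanded around $A_\mu=0$, exists without gauge fixing, is made finite by single-trace counter terms of degree at most four, and satisfies the Ward identity. The only free parameters are the three of the classical action. We compute the one-loop $\beta$-functions and find asymptotic freedom. For the earlier BRST model with oscillator term we show that finitely many types of counter terms suffice to all orders, but that they are not of the induced form.
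\end{abstract}

\tableofcontents

\section{Introduction}

Field theories on Moyal space generically suffer from UV/IR mixing~\cite{MRS}. For the scalar $\phi^4$ model, Grosse and Wulkenhaar removed this obstacle by an oscillator term and proved renormalizability to all orders~\cite{GW1,GW2,RVW}. Two ways of carrying their idea over to gauge fields were proposed soon afterwards. In Ref.~\cite{BGS} the oscillator term is added to the gauge fixing sector. In the ``induced gauge theory'' of Refs.~\cite{GWW1,GWo} it is built from covariant coordinates and is gauge invariant.

Blaschke, Grosse, Kronberger, Schweda and Wohlgenannt~\cite{BGKSW} computed the tadpole and the leading one-loop singularities of the first model, leaving most logarithmic divergences aside. Their counter terms resemble terms of the induced action, which they therefore regarded as the more fundamental one. Higher loops and a proof of renormalizability for that action were left open, the difficulty being that $A_\mu=0$ does not solve its field equations.

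Symmetric vacua were found in Ref.~\cite{GWW2}, and one of them was studied at one-loop level in two dimensions~\cite{MVW}. A related two dimensional model has non-local divergences~\cite{BNP}. Reviews are given in Refs.~\cite{Wo,HMW}. Closest in spirit to the present work is that of van Nuland and van Suijlekom~\cite{NS}. They expand the spectral action around a fixed background without gauge fixing, and obtain one-loop renormalizability with infinitely many counter terms. Power counting for that model was recently established in Ref.~\cite{HNR}. We know of no all-order result for the induced gauge theory, and of no computation of its $\beta$-functions.

Our starting point is that the one-particle irreducible (1PI) functional $\Gamma$ can be expanded around any background with invertible Hessian, stationary or not, since a linear term in the action never enters a 1PI loop~\cite{Jackiw}. At $A_\mu=0$ the Hessian of the induced action is a positive elliptic operator of oscillator type. We show that the resulting $\Gamma$ can be made finite and gauge invariant to all orders. This is a statement about the off-shell effective action. It does not cover the expansion around the vacua of Ref.~\cite{GWW2}.

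The proof uses flow equations~\cite{Pol,KKS}, as does Ref.~\cite{GW2}, but with Weyl symbols in place of matrix indices. No explicit form of the propagator is then needed, and vertices may contain derivatives and coordinates. The symmetry broken by the cutoff is restored by the usual strategy of algebraic renormalization~\cite{PS,KM}, whose ingredients we prove for the present setting.

Section~\ref{sec:model} introduces the model and states the main result, which is proved in Section~\ref{sec:all} and Appendix~\ref{app}. Section~\ref{sec:one} contains the one-loop computations for both oscillator models, and Section~\ref{sec:disc} discusses the outcome.

\section{The gauge invariant model with oscillator term}\label{sec:model}

Let $\theta_{\mu\nu}=\theta J_{\mu\nu}$, with $J$ the standard block-diagonal symplectic matrix. We set $\theta=1$ and write $y_\mu=\tilde x_\mu=(\theta^{-1})_{\mu\nu}x_\nu$. Functions on $\mathbb R^4$ are identified with operators on $L^2(\mathbb R^2)$ by the Weyl correspondence, and the $\star$ is omitted, so that
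\begin{align}
[y_\mu,y_\nu]=\ri J_{\mu\nu}\,,\qquad \Tr f=\int\frac{d^4y}{(2\pi)^2}\,f(y)\,.
\end{align}
The gauge field $A_\mu$ and the gauge parameter $\e$ are real Schwartz functions. With $X_\mu=y_\mu+A_\mu$ and $F_{\mu\nu}=-\ri[X_\mu,X_\nu]-J_{\mu\nu}$, the action of Refs.~\cite{GWW1,GWo} is
\begin{align}\label{action}
&\frac1{g^2}\int d^4x\left(\frac14F_{\mu\nu}F_{\mu\nu}+\frac{\W^2}4\{X_\mu,X_\nu\}^2+\frac\kappa2X_\mu X_\mu\right)=\frac S\lambda\,,\qquad \lambda=\frac{g^2}{4\pi^2}\,,\nonumber\\
&S=aI_1+bI_2+\frac\kappa2I_0\,,\qquad a=\frac{\W^2+1}2\,,\qquad b=\frac{\W^2-1}2\,,\nonumber\\
&I_0=\Tr X_\mu X_\mu\,,\qquad I_1=\Tr X_\mu X_\mu X_\nu X_\nu\,,\qquad I_2=\Tr X_\mu X_\nu X_\mu X_\nu\,.
\end{align}
Field independent terms are always dropped. We assume $\W>0$ and $\kappa\geq0$. The action is invariant under
\begin{align}
\delta A_\mu=\ri[\e,X_\mu]\,.
\end{align}
It is also invariant under the compact group $\cG$ of all $R\in O(4)$ with $RJR^T=\pm J$, acting by
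\begin{align}\label{group}
A_\mu(y)\to R_{\mu\nu}A_\nu(R^{-1}y)\,,\qquad \e(y)\to\pm\e(R^{-1}y)\,.
\end{align}
The upper sign gives $U(2)$. The lower sign reverses all products and plays the role of charge conjugation.

To find the propagator, put $P_\mu=[y_\mu,\cdot\,]$, $Q_\mu=\{y_\mu,\cdot\,\}$ and $\sprod A{A'}=\Tr A_\mu A'_\mu$. The $P_\mu$ commute among themselves, and so do the $Q_\mu$. Using
\[
\Tr\{y_\mu,y_\nu\}A_\mu A_\nu=\tfrac12\Tr A_\mu(P_\mu P_\nu+Q_\mu Q_\nu)A_\nu\,,
\]
the bilinear part of $S$ becomes $\frac12\sprod A{HA}$ with
\begin{align}\label{hessian}
H_{\mu\nu}=(P^2+\W^2Q^2+\kappa)\delta_{\mu\nu}+(\W^2-1)P_\mu P_\nu+2\W^2Q_\mu Q_\nu\,.
\end{align}
Hence $H\geq\min(1,\W^2)P^2+\W^2Q^2$. The right hand side is a harmonic oscillator, so $H$ is invertible.

We assign to the operator $A\mapsto fAf'$ the symbol $f(y)f'(y')$. This is the Weyl calculus in $z=(y,y')\in\mathbb R^8$. The symbol of $H$ is $H_0(z)+\kappa$, obtained from \eqref{hessian} by $P\to y-y'$ and $Q\to y+y'$, and $H_0(z)\geq c|z|^2$ with $c>0$. Thus $H$ is globally elliptic of order two. The inverse of an invertible operator of this kind has a symbol of order $-2$ (see \cite[\S25]{Shubin}; the parametrix construction is the same for matrix symbols). For the symbol $\sigma$ of $H^{-1}$ this is the first of the bounds
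\begin{align}\label{sigma}
|\pa^\alpha\sigma|\leq c_\alpha(1+|z|)^{-2-|\alpha|}\,,\qquad
|\pa^\alpha(\sigma-\sigma_0)|\leq c_\alpha|z|^{-4-|\alpha|}\quad(|z|\geq1)\,.
\end{align}
Here $\sigma_0(z)$ is the inverse matrix of $H_0(z)$. The second bound follows from $\sigma\star(H_0+\kappa)=1$, in which the $\star$-product is a finite sum.

Fix a smooth radial function $\chi$ with $\chi=1$ for $|z|\leq1$ and $\chi=0$ for $|z|\geq2$. The regularized propagator $C$ is the operator with symbol $\chi(z/\La_0)\sigma(z)$.

The counter terms will be linear combinations of
\begin{align}\label{local}
\Tr\big(A_{\mu_1}p_1(y)\cdots A_{\mu_N}p_N(y)\big)\,,
\end{align}
with Weyl ordered polynomials $p_i$. The degree of such a term is $N+\sum_i\deg p_i$. Let $\cL_0$ be the space of $\cG$-invariant combinations of degree at most four whose degree four part is $O(4)$-invariant, i.e.\ has all indices contracted by Kronecker deltas. The space $\cL_1$ is defined in the same way with one additional factor $\e$, of degree zero, under the trace. Both spaces are finite dimensional, and $\delta\cL_0\subset\cL_1$.

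For a series of counter terms $Z\in\lambda\cL_0[[\lambda]]$ we set $V=S-\frac12\sprod A{HA}+Z$ and
\begin{align}\label{Gamma}
\Gamma^{\La_0}=\tfrac12\sprod A{HA}+\Gi\,,\qquad
\Gi=V+\sum_{L\geq1}\lambda^L\,(\text{1PI graphs with $L$ loops})\,.
\end{align}
The graphs have propagator $C$ and vertices taken from $V$. Finitely many contribute to each order in $\lambda$ and $A$. Our main result is the following.

\begin{quote}
\textbf{Theorem.} \emph{For $\W>0$ and $\kappa\geq0$ there are counter terms $Z(\La_0)\in\lambda\cL_0[[\lambda]]$ such that:
\begin{itemize}
\item[(i)] to every order in $\lambda$ and $A$, the limit $\Gamma=\lim_{\La_0\to\infty}\Gamma^{\La_0}$ exists as a tempered distribution;
\item[(ii)] $\delta\Gamma=0$.
\end{itemize}
Once the lower orders of $Z$ are fixed, the freedom left by (i) and (ii) in the order $\lambda^l$ of $\Gamma$ is exactly a linear combination of $I_0$, $I_1$ and $I_2$.}
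\end{quote}
This freedom corresponds to a finite renormalization of $\kappa$, $g$ and $\W$. The non-invariant part of $Z$ compensates the breaking caused by $\chi$ and contains no free parameter.

\section{Computations to all orders}\label{sec:all}

\subsection{Power counting}\label{sec:pc}

All vertices are single traces, so the Feynman graphs are ribbon graphs. We admit arbitrary vertices from $\cL_0$. We also admit at most one \emph{marked} vertex from $\cL_1$, whose $\e$-leg is never contracted.

A face is called broken if it carries external legs, and closed otherwise. The legs divide the broken faces into \emph{corners}, and each corner gets a variable $y_i\in\mathbb R^4$. An amplitude is a tensor valued function $f(y)$ of $y=(y_1,y_2,\dots)$. If $f=f_1\otimes f_2\otimes\cdots$, it stands for the product over the broken faces of the traces $\Tr(Af_1Af_2\cdots)$. The fields have Schwartz integral kernels, so this prescription extends continuously to all tempered $f$.

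Two legs are contracted in three steps. One multiplies by the symbol of the propagator, which has one variable for each side of the line. One then merges the variables which now belong to the same corner or closed face, in their order along the face, by
\begin{align}\label{merge}
f(u,v)\;\mapsto\;\exp\Big(\frac{\ri h}2J_{\mu\nu}\pa_{u_\mu}\pa_{v_\nu}\Big)f(u,v)\Big|_{u=v}\,,\qquad h=1\,.
\end{align}
Finally one integrates over each newly closed face with measure $d^4y/(2\pi)^2$.

In order to keep track of $O(4)$, we treat $h\in[0,1]$ as an auxiliary variable of degree two. We multiply the part of each vertex of degree less than four by $h$, and we replace $\sigma$ by $\sigma_h=\sigma_0+h(\sigma-\sigma_0)$ for $|z|\geq1$. For every $h$ the product \eqref{merge} is associative and the integral is cyclic, so the order of contractions is immaterial. The model is recovered at $h=1$. At $h=0$ the matrix $J$ is absent and all amplitudes are $O(4)$-covariant.

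A vertex $v$ with $n_v$ gauge field legs has degree at most $4-n_v$ in $(y,h)$. A line counts $-2$ and a closed face counts $4$. Consider a connected graph $G$ of genus $\mathsf g$ with $n_V$ vertices, $n_I$ lines, $n_F$ closed faces, $B\geq1$ broken faces and $N$ external gauge field legs. From $\sum_vn_v=2n_I+N$ and $n_V-n_I+n_F+B=2-2\mathsf g$ we get the degree
\begin{align}\label{degree}
d_G=\sum_v(4-n_v)-2n_I+4n_F=4-N-8\mathsf g-4(B-1)\,,
\end{align}
as in the scalar model~\cite{GW1}. If $B\geq2$, then $N\geq1$ even for a marked graph. Therefore $d_G\geq0$ requires $\mathsf g=0$, $B=1$ and $N\leq4$. We now turn this counting into bounds.

\subsection{Two estimates}\label{sec:est}

For $1\leq\La\leq\La_0$ define
\begin{align}
C^{\La}(z,h)=\big(\chi(z/\La_0)-\chi(z/\La)\big)\,\sigma_h(z)\,.
\end{align}
Give the derivative $\pa_y^\alpha\pa_h^j$ the weight $m=|\alpha|+2j$. We write $f\in\Sigma^d$ if there is an $n$ such that for all $\alpha$ and $j$
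\begin{align}\label{class}
|\pa_y^\alpha\pa_h^jf^\La(y,h)|\leq c_{\alpha j}\,\La^{d-m}(1+\ln\La)^n\Big(1+\frac{|y|}\La\Big)^n\,,
\end{align}
with constants independent of $y$, $h$, $\La$ and $\La_0$. We call $f$ \emph{small} if \eqref{class} holds with an additional factor $(\La/\La_0)^{1/2}$.

A vertex belongs to $\Sigma^{4-n_v}$, and degrees add under tensor products. By \eqref{sigma} we have $C^\La\in\Sigma^{-2}$ and $\pa_\La C^\La\in\Sigma^{-3}$. The latter is independent of $\La_0$ and supported in $\La\leq|z|\leq2\La$.

\medskip\noindent
\textbf{(E1)} \emph{Let $f\in\Sigma^d$. A contraction with $\pa_\La C^\La$ which closes $k$ faces gives an element of $\Sigma^{d-3+4k}$. A contraction with a symbol in $\Sigma^{d'}$ which closes no face gives an element of $\Sigma^{d+d'}$. If one factor is small, so is the result.}

\medskip
We use the following standard fact~\cite[Theorem 4.17]{Zworski}. Let $\varrho>0$ satisfy $\varrho(u)\leq c(1+|u-u'|)^n\varrho(u')$, and let $q$ be a non-degenerate real quadratic form. Then $\exp(\ri tq(\pa))$ is continuous on the space of functions with $|\pa^\alpha f|\leq c_\alpha\varrho$ for all $\alpha$, uniformly in $t\in[0,1]$.

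Rescale all variables by $\La$. Then \eqref{merge} is such an operator with $t=h/\La^2$, followed by restriction to the diagonal; the other variables are parameters. A derivative $\pa_h$ of the exponential produces two $y$-derivatives, in agreement with its weight. This proves the claim when no face is closed.

For $\pa_\La C^\La$ we may take $\varrho=(1+|y|)^n(1+|z|)^{-M}$ in the rescaled variables, with $M$ arbitrarily large. Each newly closed face contains a side of the new line. Its integral therefore converges, and it contributes a factor $\La^4$. This proves (E1).

Let $\tau_d f$ be the Taylor polynomial of $f$ at $(y,h)=0$ containing the terms of weight at most $d$. For $d<0$ it is zero.

\medskip\noindent
\textbf{(E2)} \emph{Let $d$ be an integer. Suppose that $\pa_\La f\in\Sigma^{d-1}$, that $\tau_df=0$ at $\La=1$, and that the derivatives of weight $m>d$ obey \eqref{class} at $\La=\La_0$. Then $f\in\Sigma^d$. If $\pa_\La f$ is small, then $f$ is small.}

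\medskip
For $m>d$ we integrate from $\La_0$ down to $\La$. Since $d-m\leq-1$, the boundary term is small:
\begin{align}
\La_0^{d-m}(1+\ln\La_0)^n\leq c\,(\La/\La_0)^{1/2}\La^{d-m}(1+\ln\La)^n\,.
\end{align}
The integral of $\La'^{\,d-m-1}(1+\ln\La')^n$ is dominated by its lower end, with or without the factor $(\La'/\La_0)^{1/2}$. Moreover $|y|/\La'\leq|y|/\La$. This gives the bound.

For $m\leq d$ we first set $(y,h)=0$ and integrate from $1$ up to $\La$. This gives the bound at the origin with at most one more logarithm. It extends to all $(y,h)$ by downward induction on $m$, using
\begin{align}
\phi(y,h)=\phi(0,0)+\int_0^1dt\,\big(y\cdot(\pa_y\phi)(ty,th)+h\,(\pa_h\phi)(ty,th)\big)
\end{align}
for $\phi=\pa_y^\alpha\pa_h^jf$, together with $h\leq\La^2$. This proves (E2).

\subsection{Removal of the cutoff}\label{sec:cutoff}

Start from the vertices of $S$ and any $\La_0$-independent series $Z_{\rm fin}\in\lambda\cL_0[[\lambda]]$. To each 1PI graph $\gamma$ with at least one line and $d_\gamma\geq0$ we attach a counter term $Z_\gamma(y,h)$, a polynomial of weight at most $d_\gamma$. Since $B=1$, it is again a single-trace vertex.

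The subtracted amplitude $R_G^\La$ is given by Bogoliubov's prescription. One sums over all families of vertex-disjoint subgraphs $\gamma\subseteq G$ of this kind, shrinks each $\gamma$ to the vertex $Z_\gamma$, and puts $C^\La$ on the remaining lines. The counter terms are fixed recursively by
\begin{align}\label{rencond}
\tau_{d_\gamma}R_\gamma^{\La=1}=0\,.
\end{align}
As usual~\cite{Collins}, summing subtracted graphs is the same as summing unsubtracted graphs with
\begin{align}
Z=Z_{\rm fin}+\sum_{\gamma\ \rm unmarked}Z_\gamma\big|_{h=1}\,,
\end{align}
where signs, symmetry factors and powers of $\lambda$ are understood. The construction respects $\cG$. The degree four part of $Z$ is determined at $h=0$ and is thus $O(4)$-invariant. Hence $Z\in\lambda\cL_0[[\lambda]]$. In the same way the marked counter terms sum to an element of $\lambda\cL_1[[\lambda]]$.

The $Z_\gamma$ do not depend on $\La$. For a graph with at least one line we therefore have
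\begin{align}\label{flow}
\pa_\La R^\La_G=\sum_{\text{lines }\ell}\big(R^\La_{G\setminus\ell}\text{ contracted with }\pa_\La C^\La\big)\,,\qquad R_G^{\La_0}=Z_G\,.
\end{align}
Here $G\setminus\ell$ is $G$ with $\ell$ cut into two legs. If $\ell$ is a bridge, i.e.\ if the cut disconnects $G$, then $R_{G\setminus\ell}$ is a tensor product. We put $Z_G=0$ if $G$ has no counter term.

Call a connected graph \emph{admissible} if it has external legs and every bridge has external legs on both sides. All 1PI graphs with legs are admissible. Cutting a line of an admissible graph leaves admissible graphs, because a bridge with a legless side after the cut would have been one before. We claim that
\begin{align}\label{bound}
R_G\in\Sigma^{d_G}\qquad\text{for every admissible }G\,.
\end{align}
This holds for single vertices, and we proceed by induction on the number of lines. Equation \eqref{flow} and (E1) give $\pa_\La R_G\in\Sigma^{d_G-1}$. There are three cases.
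\begin{itemize}
\item \emph{$d_G<0$.} Then $R_G^{\La_0}=0$, and (E2) applies.
\item \emph{$d_G\geq0$ and $G$ is 1PI.} The derivatives of $Z_G$ of weight above $d_G$ vanish and \eqref{rencond} holds, so (E2) applies again.
\item \emph{$d_G\geq0$ and $G$ has a bridge $\ell$.} No 1PI subgraph contains $\ell$, so $R_G$ is the contraction of $R_{G\setminus\ell}$ with $C^\La$. By \eqref{degree} there is only one broken face. It carries legs from both parts of $G$, so it runs along both sides of $\ell$. The contraction thus closes no face, and (E1) gives \eqref{bound}.
\end{itemize}

Next let $\La_0'\geq\La_0$, and let $D_G$ be the difference of the amplitudes $R_G^\La$ for the two cutoffs. The same induction shows that $D_G$ is small, uniformly in $\La_0'$. It vanishes for single vertices. In the first two cases, each term of $\pa_\La D_G$ contains a difference for a graph with fewer lines and is small. The value of $D_G$ at $\La=\La_0$ is controlled by \eqref{bound}, and $\tau_{d_G}D_G=0$ at $\La=1$. So (E2) applies. In the third case one also uses that the difference of the two propagators is supported in $|z|\geq\La_0$, and is hence a small element of $\Sigma^{-2}$. It follows that $R_G^{\La=1}$ and all its derivatives converge in a polynomially weighted supremum norm, at the rate $\La_0^{-1/2}$.

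Finally, at $h=1$ we have $C=C^{\La=1}+\chi\sigma$, and $\chi\sigma$ is a fixed smooth symbol of compact support. Expand a subtracted 1PI graph according to the set of lines carrying $\chi\sigma$. Cutting these lines leaves admissible graphs, whose amplitudes $R^{\La=1}$ converge. By the proof of (E1), contraction with $\chi\sigma$ is continuous. This proves part (i) of the Theorem for every choice of $Z_{\rm fin}$.

\subsection{The Ward identity}\label{sec:ward}

Write $\delta A=u+TA$, with $u=\ri[\e,y]$ and $TA=\ri[\e,A]$, and put $K=CH$. A prime denotes the gradient with respect to $A$. For a functional $O$, let $\ins O$ be the sum of all 1PI graphs with one insertion of $O$, including $O$ itself. At finite cutoff we have
\begin{align}\label{three}
\ins{\sprod u{HA+V'}}&=\sprod u{HA+\Gi'}\,,\nonumber\\
\ins{\sprod{KTA}{V'}}&=\sprod{KTA}{\Gi'}+\Xi\,,\nonumber\\
\ins{\sprod{TA}{HA}}&=\sprod{TA}{HA}-\Xi+\lambda\operatorname{Sp}(KT)\,.
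\end{align}
Here $\Xi$ is the sum of 1PI graphs in which one line $C$ is replaced by $KTC$ plus its transpose, and $\operatorname{Sp}$ is the trace on field space. The first identity differentiates the external legs. In the second, $KT$ acts on each leg of each vertex, external or contracted. In the third, a bilinear vertex stands alone, is inserted into a line, or is closed on itself.

The term $\operatorname{Sp}(KT)$ is $\cG$-invariant and has the form $\Tr(\e k)$ with a function $k(y)$. Invariance under $U(2)$ makes $k$ radial, and the lower sign in \eqref{group} then gives $k=0$. Adding the identities \eqref{three} and using $\delta S=0$, we obtain
\begin{align}\label{broken}
\delta\Gamma^{\La_0}-\sprod{(1-K)TA}{\Gi'}=\ins{\delta Z+W}\,,\qquad W=-\sprod{(1-K)TA}{V'}\,.
\end{align}

The symbol of $1-K$ is the value at $h=1$ of
\begin{align}\label{oneminusK}
\big((1-\chi(z/\La_0))\,\sigma_h\big)\star_h(H_0+h\kappa)\,,
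\end{align}
where $\star_h$ is the Weyl product on $\mathbb R^8$ with $J$ replaced by $hJ$. This symbol is supported in $|z|\geq\La_0$, and its derivatives of weight $m$ are $O(|z|^{-m})$. In particular $(1-K)TA\to0$ in Schwartz space. By part (i), the left hand side of \eqref{broken} tends to $\delta\Gamma$.

We extend $W$ to all $h$ by means of \eqref{oneminusK} and the polynomials $Z_\gamma(y,h)$. It is a sum of single-trace marked vertices with $n\leq4$ gauge field legs, and it is $O(4)$-invariant at $h=0$. The $Z_\gamma=R_\gamma^{\La_0}$ obey \eqref{class} at $\La=\La_0$. By (E1), so do the vertices of $W$, with $d=4-n$. Let $\tau W$ be the sum of their Taylor polynomials $\tau_{4-n}$. Applying (E2) with $\pa_\La f=0$ shows that
\[
\widehat W=W-\tau W
\]
is small.

For a marked vertex $O$, denote by $\zeta(O)\in\lambda\cL_1[[\lambda]]$ the sum of its marked counter terms at $h=1$. If $O\in\cL_1$, Section~\ref{sec:cutoff} shows that $\ins{O+\zeta(O)}$ converges, with limit $O$ at order $\lambda^0$. For $O=\widehat W$ we repeat the induction leading to \eqref{bound}. Each step now contains one small factor, so all marked amplitudes are small. Therefore $\ins{\widehat W+\zeta(\widehat W)}\to0$.

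The remaining part of the insertion in \eqref{broken} is $\delta Z+\tau W-\zeta(\widehat W)$, which lies in $\cL_1[[\lambda]]$. The map $1+\zeta$ is invertible on formal series. With a basis $O_i$ of $\cL_1$ we can thus write
\begin{align}\label{qap}
\delta\Gamma=\lim_{\La_0\to\infty}\sum_it_i(\lambda,\La_0)\ins{O_i+\zeta(O_i)}\,.
\end{align}
At order $\lambda^l$ the sum equals $\sum_it_i^{(l)}O_i$ plus convergent functionals multiplied by lower coefficients $t_i^{(k)}$, $k<l$. By induction on $l$, all $t_i^{(l)}$ converge. Equation \eqref{qap} is the quantum action principle for our model.

Suppose now that $\delta\Gamma=\lambda^l\Delta+O(\lambda^{l+1})$ with $l\geq1$. Then the limits of the $t_i^{(k)}$ with $k<l$ vanish, and so $\Delta\in\cL_1$. Being the gauge variation of a functional, $\Delta$ satisfies the Wess-Zumino consistency condition. Appendix~\ref{app} shows that $\Delta=\delta\Phi$ for some $\Phi\in\cL_0$. Replacing $Z_{\rm fin}$ by $Z_{\rm fin}-\lambda^l\Phi$ changes $\Gamma$ by $-\lambda^l\Phi+O(\lambda^{l+1})$, which removes the breaking at order $\lambda^l$. Part (ii) follows by induction.

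If two choices of $Z$ satisfy (i) and (ii) and agree below order $\lambda^l$, the two functionals $\Gamma$ differ at that order by a gauge invariant element of $\cL_0$. By Appendix~\ref{app} this is a combination of $I_0$, $I_1$ and $I_2$. Conversely, any such combination can be added to $Z_{\rm fin}$ before the induction is continued. This completes the proof of the Theorem.

\section{One-loop computations}\label{sec:one}

\subsection{The $\beta$-functions}\label{sec:beta}

A divergent one-loop graph is a ring with one closed face and all legs on the other face. Its degree four part can be computed at $h=0$, where the variable $k$ of the closed face is an ordinary vector.

The rings sum to one half of the trace of the logarithm of the Hessian at $X$, with either right or left multiplication by $X$ replaced by $k$. Both choices contribute equally. The term of fourth order in $X$, denoted $[\dots]_4$, is homogeneous of degree $-4$ in $k$, and terms with derivatives of $\chi$ stay bounded. The divergent degree four part of the order $\lambda$ of \eqref{Gamma}, before subtraction, is therefore
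\begin{align}\label{master}
\Gamma^{(1)}_{\rm div}=\int\limits_{1<|k|<\La_0}\!\!\frac{d^4k}{(2\pi)^2}\,\big[\Tr\tr\ln\mathcal H(X,k)\big]_4
=\frac{\ln\La_0}2\,\Big\langle\big[\Tr\tr\ln\mathcal H(X,n)\big]_4\Big\rangle\,.
\end{align}
Here $\tr$ runs over vector indices, and $\langle\dots\rangle$ is the average over unit vectors $n$.

Let $r=b/a=(\W^2-1)/(\W^2+1)$ and $\xi=n_\mu X_\mu$. The second variation of $aI_1+bI_2$, divided by $2a$, gives
\begin{align}
\mathcal H_{\mu\nu}=(1+2r\xi+X^2)\delta_{\mu\nu}+(X_\mu+n_\mu)(X_\nu+n_\nu)+2r(X_\nu X_\mu+n_\mu n_\nu)\,.
\end{align}
Denote the three components of $X$ orthogonal to $n$ by $Y_i$, and put $w=1/(2+2r)$. The blocks of the hermitian matrix $\mathcal H$ are
\begin{align}
\mathcal H_{nn}&=w^{-1}(1+\xi+\xi^2+wY^2)\,,\qquad \mathcal H_{nj}=Y_j+\xi Y_j+2rY_j\xi\,,\nonumber\\
\mathcal H_{ij}&=(1+2r\xi+X^2)\delta_{ij}+Y_iY_j+2rY_jY_i\,.
\end{align}
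Five quartic traces occur. Their averages follow from $\langle n_\mu n_\nu\rangle=\delta_{\mu\nu}/4$ and $\langle n_\mu n_\nu n_\rho n_\sigma\rangle=(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho})/24$:
\begin{align}\label{averages}
E_0&=\Tr\xi^4\,,&24\langle E_0\rangle&=2I_1+I_2\,,\nonumber\\
E_1&=\Tr\xi^2Y^2\,,&24\langle E_1\rangle&=4I_1-I_2\,,\nonumber\\
E_2&=\Tr\xi Y_i\xi Y_i\,,&24\langle E_2\rangle&=-2I_1+5I_2\,,\nonumber\\
E_3&=\Tr Y^2Y^2\,,&24\langle E_3\rangle&=14I_1+I_2\,,\nonumber\\
E_4&=\Tr Y_iY_jY_iY_j\,,&24\langle E_4\rangle&=2I_1+13I_2\,.
\end{align}

We use $\Tr\tr\ln\mathcal H=\Tr\ln\mathcal H_{nn}+\Tr\tr\ln M$, where $M_{ij}=\mathcal H_{ij}-\mathcal H_{in}\mathcal H_{nn}^{-1}\mathcal H_{nj}$. The first term gives
\[
[\Tr\ln\mathcal H_{nn}]_4=\tfrac14E_0-\tfrac12w^2E_3\,.
\]
Since $\mathcal H_{nn}^{-1}=w(1-\xi-wY^2)+O(X^3)$, the expansion $M=1+M_1+M_2+\dots$ has
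\begin{align}
(M_1)_{ij}&=2r\xi\delta_{ij}\,,& (M_2)_{ij}&=X^2\delta_{ij}+(1-w)Y_iY_j+2rY_jY_i\,,\nonumber\\
(M_3)_{ij}&=-w\big(Y_i\xi Y_j+2r\{\xi,Y_iY_j\}\big)\,,& \Tr\tr M_4&=w(1-4r^2)E_1+w^2E_3\,.
\end{align}
These are inserted into
\[
[\Tr\tr\ln M]_4=\Tr\tr\big(M_4-M_1M_3-\tfrac12M_2^2+M_1^2M_2-\tfrac14M_1^4\big)\,.
\]
Adding both terms and using $2rw=1-2w$, we find
\begin{align}
[\Tr\tr\ln\mathcal H]_4={}&\big(-\tfrac54+12r^2-12r^4\big)E_0+\big(2w-4-2r+16r^2+8r^3\big)E_1\nonumber\\
&+(1-2w)E_2+\big(2w-3-2r-2r^2\big)E_3+(1-2r-2w)E_4\,.
\end{align}
With \eqref{averages} the result is
\begin{align}\label{oneloop}
\Gamma^{(1)}_{\rm div}&=\frac{\ln\La_0}{48}\,(c_1I_1+c_2I_2)\,,\nonumber\\
c_1&=\frac{18}{1+r}-\frac{121}2-40r+60r^2+32r^3-24r^4\,,\nonumber\\
c_2&=-\frac{18}{1+r}+\frac{71}4-26r-6r^2-8r^3-12r^4\,.
\end{align}
This contains the degree four logarithmic divergences of the one-, two-, three- and four-point functions at once.

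We note two checks. For $r=0$ and $D=1+X^2$ one has
\[
\Tr\tr\ln\mathcal H=4\Tr\ln D+\Tr\ln\big(1+(X+n)_\mu D^{-1}(X+n)_\mu\big)\,.
\]
The quartic part is $\Tr(-2X^2X^2+\xi^2X^2-\frac14\xi^4)$, which gives $c_1=-\frac{85}2$ and $c_2=-\frac14$ in agreement with \eqref{oneloop}. Secondly, for the scalar operator $1+2r\xi+X^2$ the average in \eqref{master} equals
\[
-\tfrac13\Tr\Big(\tfrac32(1-r^2)^2X^2X^2-\tfrac14r^4F_{\mu\nu}F_{\mu\nu}\Big)\,.
\]
This is the combination induced by a scalar field~\cite{GWo}, as quoted in Eq.~(3.4) of Ref.~\cite{Wo}.

The divergence \eqref{oneloop} is cancelled if the bare parameters obey
\[
\frac{d(a/\lambda)}{d\ln\La_0}=-\frac{c_1}{48}\,,\qquad \frac{d(b/\lambda)}{d\ln\La_0}=-\frac{c_2}{48}\,.
\]
Since $a-b=1$, this means
\begin{align}\label{beta}
\frac{dg}{d\ln\La_0}&=\frac{g^3}{384\pi^2}\,(c_1-c_2)\,,\qquad
\frac{dr}{d\ln\La_0}=-\frac{g^2}{192\pi^2}\,(1-r)f(r)\,,\nonumber\\
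f(r)&=c_2-rc_1=-\tfrac14+\tfrac{69}2r+34r^2-68r^3-44r^4+24r^5\,.
\end{align}
At $\W=1$, for example, $dg/d\ln\La_0=-169g^3/(1536\pi^2)$.

At $r=-1,\,-0.9,\,-0.6,\,0,\,0.01,\,0.8,\,1,\,+\infty$ the polynomial $f$ has the signs $-,+,-,-,+,+,-,+$. This locates all five zeros. Exactly one of them, $r_*\approx0.0072$, lies in $[-0.6,0.8]$, which is the range $\frac12\leq\W\leq3$. In the variable $t$ defined by $dt=\lambda\,d\ln\La_0/(48a)$ the flow reads
\begin{align}
\frac{dr}{dt}=-f(r)\,,\qquad \frac{d\ln(a/\lambda)}{dt}=-c_1(r)\,.
\end{align}
Thus $r\to r_*$ from anywhere in this range. Since $c_1(r_*)\approx-42.9$ is negative, $a/\lambda$ eventually grows linearly in $\ln\La_0$. \emph{For every initial value $\frac12\leq\W\leq3$, the one-loop flow is asymptotically free}, with
\begin{align}
\W\to\W_*\approx1.007\,,\qquad g^2\sim\frac{192\pi^2}{(1-r_*)\,|c_1(r_*)|\,\ln\La_0}\,.
\end{align}

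\subsection{Comparison with the BRST model}\label{sec:brst}

We now turn to the model of Refs.~\cite{BGS,BGKSW}, with its gauge fixing multiplier eliminated and the non-propagating field $\tilde c_\mu$ set to zero. In this subsection $\W$ is the parameter of that model, and $\nu=\W^2/4$. Gauge field and ghosts both have the kinetic operator $P^2+\nu Q^2$. All vertices are single traces of degree four if each ghost leg is given degree one.

Sections~\ref{sec:pc}--\ref{sec:cutoff} used only \eqref{sigma} and the degree of the vertices. They therefore apply here, with ghost legs included in $N$. \emph{To all orders, the 1PI functions of this model are made finite by single-trace counter terms of degree at most four in $y$, $A$, $c$ and $\bar c$.}

These counter terms are, however, not of the induced form. To see this it suffices to evaluate \eqref{master} with $y$ and $A$ treated as commuting vectors, which is a well defined linear projection of the degree four part. Put $p=y-n$, $q=y+n$ and $\hat p=p+A$. The gauge field and ghost operators become
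\begin{align}
\mathcal H_{\mu\rho}=D\,\delta_{\mu\rho}-\hat p_\mu\hat p_\rho+p_\mu p_\rho\,,\qquad D=\hat p^2+\nu q^2\,,\qquad \mathcal M=p\hat p+\nu q^2\,.
\end{align}
One finds $\det\mathcal H=D^2(\mathcal M^2+\nu q^2A^2)$. The logarithm in \eqref{master} is hence replaced by
\begin{align}
\ln\det\mathcal H-2\ln\mathcal M=2\ln D+\ln\Big(1+\frac{\nu q^2A^2}{\mathcal M^2}\Big)\,.
\end{align}
Expanding to fourth order in $(y,A)$ and averaging over $n$ gives\footnote{The tadpole term $y^2(yA)$ has the $\W$-dependence found in Ref.~\cite{BGKSW}. In the normalization used there, we obtain the prefactor $1/(8\pi^2)$ instead of $5/(8\pi^2)$. This coefficient does not enter the argument below.}
\begin{align}\label{brstdiv}
\frac{\nu}{(1+\nu)^4}\Big\{-\nu\big((2y+A)^2\big)^2+(1-2\nu)\,A^2\big(4y^2+2\,yA\big)+\Big(\frac34-\frac\nu2\Big)(A^2)^2\Big\}\,,
\end{align}
where the first term comes from $2\ln D$. The coefficients of $(yA)^2$, $(yA)A^2$ and $(A^2)^2$ in the braces are
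\begin{align}
e_2=-16\nu\,,\qquad e_3=2-12\nu\,,\qquad e_4=\tfrac34-\tfrac32\nu\,,\qquad\text{so that}\quad e_3^2-4e_2e_4=4+48\nu^2\,.
\end{align}

Under the same projection, the Yang-Mills and gauge fixing terms vanish and the oscillator term gives only $y^2A^2$. The degree four part of any induced action gives a multiple of $(X^2)^2$. For it $e_3^2-4e_2e_4=0$, even if $X$ is taken to be an arbitrary linear combination of $y$ and $A$. Hence for no $\W>0$ is the one-loop divergence a sum of an induced action, a tadpole and terms of the original action.

\section{Discussion}\label{sec:disc}

The expectation of Ref.~\cite{BGKSW} that the oscillator term should be introduced in a gauge invariant way is confirmed. In the BRST model, the logarithmic divergences \eqref{brstdiv} leave the family of induced actions, although single terms resemble it. The induced action itself leads to a finite and gauge invariant effective action to all orders, with no parameters besides $g$, $\W$ and $\kappa$.

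In neither model does UV/IR mixing obstruct renormalization. The $1/\tilde p^2$ terms of Ref.~\cite{BGKSW} come from graphs with two broken faces. By \eqref{degree} and \eqref{bound}, such graphs need no counter term and can be inserted into larger graphs any number of times.

The scope of the Theorem should be kept in mind. The functional $\Gamma$ is a formal power series around $X=y$, which is not a stationary point of $S$. It describes the theory in the presence of an external source holding $\langle X\rangle$ at that value, much as in the Kontsevich model~\cite{Kon}. This source lifts the degeneracy along the gauge orbits, which is why no ghosts are needed. The mechanism fails as $\W\to0$, as the pole at $r=-1$ in \eqref{oneloop} shows, and \eqref{beta} does not reduce to the Yang-Mills $\beta$-function. We have not addressed the expansion around the vacua of Ref.~\cite{GWW2}, nor the summation of the perturbation series. For the latter, asymptotic freedom makes the neighbourhood of $\W_*$ a natural place to begin.

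\appendix
\section{Solution of the consistency condition}\label{app}

We first note that traces of the form \eqref{local}, with or without factors $\e$, satisfy no linear relations besides cyclicity. Polarize in the fields and choose them to be of rank one, $|\psi_i\rangle\langle\phi_i|$. For a given cyclic order, let each $\phi_i$ and the following $\psi_j$ be supported in a common ball in $\mathbb R^2$, with disjoint balls for different $i$. Polynomials in $y$ are differential operators, so only this cyclic order contributes. Their matrix elements in a ball determine them uniquely.

Replace $\ri\e$ by an anticommuting $c$ and define the odd derivation
\begin{align}
sX_\mu=[c,X_\mu]\,,\qquad sc=c^2\,,\qquad sy_\mu=0\,,\qquad s^2=0\,.
\end{align}
The consistency condition is $s\Delta=0$. By the previous remark it is an identity between cyclic words. We solve it by a homotopy of the kind familiar from cyclic homology~\cite{Loday}.

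Substitute $A=X-y$. Reordering the $y$'s only lowers the degree, so this substitution and its inverse preserve both the degree bound and the $O(4)$-invariance of the degree four part. Let $\mathcal R$ be the span of the non-empty words in $X_\mu$ and $c$. Every functional now splits uniquely into components with $n=0,1,2,\dots$ blocks of $y$'s, spanned by
\begin{align}
\Tr\rho\quad(n=0)\,,\qquad \Tr(\rho_1p_1\cdots\rho_np_n)\quad(n\geq1)\,.
\end{align}
Here $\rho,\rho_i\in\mathcal R$, and the $p_i$ are non-constant Weyl ordered monomials in $y$. The operator $s$ acts only on the $\rho_i$ and preserves $n$.

Define $\eta$ on $\mathcal R$ by $\eta(c\rho)=\rho$ for $\rho\in\mathcal R$, and by $\eta=0$ on the word $c$ and on all words beginning with an $X$. Then $s\eta+\eta s=1$, because
\begin{align}
\eta s(X_\mu v)&=\eta(cX_\mu v-X_\mu cv+X_\mu sv)=X_\mu v\,,\nonumber\\
(\eta s+s\eta)(c\rho)&=(c\rho-s\rho)+s\rho=c\rho\,,\qquad\qquad \eta sc=c\,,
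\end{align}
where $v$ is any word, possibly empty.

For $n\geq1$, let $\bar\eta$ be $1/n$ times the sum of the actions of $\eta$ on the $n$ factors $\rho_i$, with the usual signs. It is well defined on cyclic words and satisfies $s\bar\eta+\bar\eta s=1$. It also preserves the degree and commutes with $O(4)$. Hence every closed component with $n\geq1$ is exact. At ghost number zero it vanishes, since $\bar\eta$ does.

For $n=0$ and ghost number one we have
\begin{align}
s\Tr\big(c\,\varphi(X)\big)=-\Tr\big(c^2\varphi(X)\big)\,,
\end{align}
which vanishes only if $\varphi$ is constant. Thus $\Delta=s\Phi+\text{const}\cdot\Tr c$, where $\Phi$ has degree at most four and an $O(4)$-invariant degree four part. Now average over $\cG$. This leaves $\Delta$ unchanged and removes $\Tr c$, which is odd under the lower sign in \eqref{group}. So $\Delta=\delta\Phi$ with $\Phi\in\cL_0$.

At ghost number zero, an invariant element of $\cL_0$ has only the component $n=0$ and is the trace of a polynomial in $X$. Odd terms are excluded by $R=-1$. Invariance under $U(2)$ leaves only $I_0$ at degree two, and invariance under $O(4)$ leaves only $I_1$ and $I_2$ at degree four.

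\end{document}
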